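\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}

\title[Szeg\H{o}-Weinberger type inequalities and spherical designs]{Szeg\H{o}-Weinberger type inequalities for annular domains: all Robin parameters and spherical designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Laplacian in a domain $\Omega\subset\mathbb{R}^N$ with a spherical hole, with a Robin condition of parameter $h\in(-\infty,+\infty]$ on the hole and the Neumann condition elsewhere. Anoop, Bobkov and Dr\'abek proved that, among suitably symmetric domains of given volume, the concentric shell maximizes several higher eigenvalues $\tau_i$, provided that $h$ and the radii are restricted. They asked whether the restrictions are necessary. We remove them for $i\le N(N+3)/2$, and show that for $N=2,3$ this cannot be done for the next index. We also obtain more eigenvalues from a given symmetry. If the spherical sections of $\Omega$ are designs of strength $t$, then the index may go up to the Delsarte-Goethals-Seidel bound. In particular, for all parameters, the shell maximizes $\tau_2,\dots,\tau_{\min\{q,5\}}$ among planar domains with symmetry of any order $q$, and $\tau_2,\dots,\tau_{2N}$ among domains in $\mathbb{R}^N$ with symmetry of order $4$. The index $2N$, which replaces the previously known $N+2$, is optimal.
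\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $N\ge2$, let $B_r\subset\R^N$ be the open ball with center $0$ and radius $r$, and let $S=\partial B_1$. We work with the class of domains considered by \textsc{Anoop, Bobkov, \& Dr\'abek} \cite{ABD2}:
\begin{enumerate}[label={$\mathbf{(A)}$}]
\item\label{A} $\Om$ is bounded, connected and Lipschitz, and $\Om=\Om_{\rm out}\setminus\overline{B_\alpha}$ for some $\alpha>0$ and some open set $\Om_{\rm out}\supset\overline{B_\alpha}$.
\end{enumerate}
Given $h\in(-\infty,+\infty]$, we denote by $\tau_1(\Om)<\tau_2(\Om)\le\dots$ the eigenvalues of
\begin{equation}\label{EP}\tag{$\mathcal{EP}$}
-\Delta u=\tau u~\text{ in }\Om,\qquad
\frac{\partial u}{\partial\eta}+hu=0~\text{ on }\partial B_\alpha,\qquad
\frac{\partial u}{\partial\eta}=0~\text{ on }\partial\Om_{\rm out},
\end{equation}
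where $\eta$ is the outer normal of $\Om$. The associated bilinear form is
\[
Q_\tau(u,w)=\int_\Om(\nabla u\cdot\nabla w-\tau uw)\,dx+h\int_{\partial B_\alpha}uw\,dS,\qquad Q_\tau[u]=Q_\tau(u,u).
\]
Its domain $\tilde H^1(\Om)$ is $H^1(\Om)$ if $h$ is finite. The value $h=+\infty$ means the Dirichlet condition: then $\tilde H^1(\Om)$ consists of the functions with zero trace on $\partial B_\alpha$, and all terms containing $h$ are omitted.

We always write $A=B_\beta\setminus\overline{B_\alpha}$, with $\beta$ determined by $|A|=|\Om|$. The eigenvalues of $A$ are the numbers $\tau_{l,j}$, where $l\ge0$ is the degree of the spherical harmonic and $j\ge1$ counts the radial modes, see Section~\ref{sec:spectrum}. Our subject is the inequality
\begin{equation}\label{SW}
\tau_i(\Om)\le\tau_i(A).
\end{equation}
For $i=1$ it holds for every $\Om$ and $h$ by \cite[Theorem~1.1]{ABD2}; see \cite{ABG,ABGP} for recent work on the first eigenvalue with holes of other shapes. For $i\ge2$ it can fail unless $\Om$ has some symmetry. One calls $\Om$ \emph{symmetric of order $q$} if it is invariant under the rotation by $2\pi/q$ in each coordinate plane, and \emph{centrally symmetric} if $\Om=-\Om$. The following is known.

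\begin{enumerate}[wide=12pt,itemsep=4pt]
\item For the Neumann problem without a hole, the ball maximizes the second eigenvalue, by \textsc{Szeg\H{o}} \cite{Sz} and \textsc{Weinberger} \cite{W}. Among planar Jordan domains, \textsc{Hersch} \cite{Her} obtained the same for the third eigenvalue under symmetry of order $q\ge3$, and for the fourth under symmetry of order $4$. \textsc{Ashbaugh \& Benguria} \cite{AB} treated the third eigenvalue under symmetry of order $4$ with no topological assumption.
\item For $h=0$, \textsc{Anoop, Bobkov, \& Dr\'abek} \cite{ABD1} proved \eqref{SW} for $i=2$ under central symmetry or symmetry of order $2$, for $i\le N+2$ under symmetry of order $4$, and for $N=2$, $i=5$ under symmetry of order $8$. They asked about other groups, such as those of the Platonic solids. Analogues for $i\le N+1$ were found by \textsc{Anoop \& Verma} \cite{AV} in space forms and by \textsc{Basak} \cite{Bas} for a Steklov-Robin problem.
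\item The closest work is \cite[Theorems~1.3 and~1.4]{ABD2}. There the results of (2) are extended to those $h$ and $\alpha$ for which $\tau_{2,1}<\tau_{0,2}$. Moreover, for $N=2$ and symmetry of order $q=2^k$, \eqref{SW} is proved for $i\le q$ when $\tau_{q/2,1}<\tau_{0,2}$. These conditions exclude a range of negative $h$, in which even the second eigenfunction of $A$ may be radial. Whether the inequalities survive in that range is left open in \cite[Section~5,~(2)]{ABD2}.
\end{enumerate}

We answer this question affirmatively, and at the same time enlarge the set of admissible symmetries and indices. We begin with the plane.

\begin{theorem}\label{thm:plane}
Let $N=2$ and $h\in(-\infty,+\infty]$. Let $\Om$ satisfy \ref{A} and be symmetric of order $q$, where $q\ge2$ is any integer. Then \eqref{SW} holds for $2\le i\le\min\{q,5\}$. It holds for $2\le i\le q$ if $\tau_{\lfloor q/2\rfloor,1}<\max\{\tau_{0,2},(3.1/\beta)^2\}$. In both cases equality occurs only for $\Om=A$.
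\end{theorem}

\begin{theorem}\label{thm:space}
Let $N\ge3$ and $h\in(-\infty,+\infty]$, and let $\Om$ satisfy \ref{A}.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $\Om$ is centrally symmetric or symmetric of order $2$, then \eqref{SW} holds for $i=2$.
\item If $\Om$ is symmetric of order $4$, then \eqref{SW} holds for $2\le i\le2N$.
\end{enumerate}
In both cases equality occurs only for $\Om=A$.
\end{theorem}

Both theorems are instances of one statement. Let $H_l$ be the space of homogeneous harmonic polynomials of degree $l$, let $\sigma$ be the uniform probability measure on $S$, and put $S_r=\{\omega\in S:r\omega\in\Om\}$. We say that $\Om$ is \emph{balanced of strength $t\ge0$} if, for a.e.\ $r>0$,
\begin{equation}\label{balanced}
\int_{S_r}Y\,d\sigma=0\quad\text{for all }Y\in H_k,~1\le k\le t.
\end{equation}
In other words, the sections $S_r$ are spherical $t$-designs of positive or zero measure. Every domain is balanced of strength $0$. We say that a group $\Gamma\subset O(N)$ has \emph{strength $t$} if it fixes no nonzero element of $H_1,\dots,H_t$. Any domain invariant under such a group is balanced of strength $t$, because the functional in \eqref{balanced} is represented by a $\Gamma$-invariant element of $H_k$.

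\textsc{Delsarte, Goethals, \& Seidel} \cite{DGS} proved that a finite spherical $t$-design has at least $D(N,t)$ points, where
\[
D(N,2m)=\binom{N+m-1}{N-1}+\binom{N+m-2}{N-1},\qquad D(N,2m+1)=2\binom{N+m-1}{N-1}.
\]
The same number governs \eqref{SW}. Set
\[
\kappa_N=\frac N2+2.1 .
\]

\begin{theorem}\label{thm:main}
Let $N\ge2$ and $h\in(-\infty,+\infty]$. Let $\Om$ satisfy \ref{A} and be balanced of strength $t\ge0$. Let $i\ge2$, and assume that
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{a} $i\le D(N,t)$, or $\tau_i(A)<\tau_{\lfloor t/2\rfloor+1,1}$;
\item\label{b} $\tau_i(A)<\max\{\tau_{0,2},\kappa_N^2/\beta^2\}$.
\end{enumerate}
Then \eqref{SW} holds, with equality only for $\Om=A$.

Condition \ref{b} is satisfied for all $h$ and all $0<\alpha<\beta$ if $i\le D(N,2l)$ for an integer $l\le\max\{2,N/6\}$. In particular, it is always satisfied for $i\le N(N+3)/2$.
\end{theorem}

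Here are some examples; see Section~\ref{sec:proofs} for the first three rows and \cite{GS,BB} for the others. The last column is the range of $i\geq 2$ for which Theorem~\ref{thm:main} and Lemma~\ref{lem:range} give \eqref{SW} for all radii and, unless stated otherwise, all $h$.
\begin{center}
\begin{tabular}{l|c|c|c|l}
symmetry&$N$&$t$&$D(N,t)$&range\\\hline
central, or order $2$&any&$1$&$2$&$i=2$\\
order $q$&$2$&$q-1$&$q$&$i\le\min\{q,5\}$\\
order $4$&any&$3$&$2N$&$i\le2N$\\
regular simplex&any&$2$&$N+1$&$i\le N+1$\\
icosahedron&$3$&$5$&$12$&$i\le9$\\
Weyl group of $E_8$&$8$&$7$&$240$&$i\le240$ for $h\ge0$\\
Conway group $Co_0$&$24$&$11$&$196560$&$i\le196560$
\end{tabular}
\end{center}
The counterexamples of Section~\ref{sec:counter} show that the indices $2$, $5$, $2N$, $9$, $240$ and $196560$ in the last column cannot be increased. The case $t=0$ is also of interest: whenever $\tau_{0,2}<\tau_{1,1}$, inequality \eqref{SW} with $i=2$ holds with \emph{no symmetry at all}. This situation was observed numerically for $N=2$ in \cite{ABD2}, and we prove that it occurs in every dimension (Proposition~\ref{prop:radial}).

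As in \cite{W,ABD1,ABD2}, our trial functions are eigenfunctions of $A$ whose radial part is continued by a constant. Averaging over a symmetry group is also a standard device for eigenvalue bounds, see, e.g., \cite{LS}. We add two ingredients. First, a sign-changing radial mode is cut at its zero. The outer piece can be treated by the known argument, and we show that below the level $\kappa_N^2/\beta^2$ the inner piece has a nonnegative energy density, so that removing material cannot increase its energy. Second, for odd $t=2l-1$ the form $Q_\tau$ cannot be computed on all harmonics of degree $l$. We bound its negative index there by means of vector-valued harmonics built from monogenic polynomials. These polynomials are classical in Clifford analysis \cite{DSS}, and the resulting count agrees with the bounds of \cite{DGS} and of \textsc{M\"oller} \cite{Mol} for cubature formulas of odd degree.

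Section~\ref{sec:spectrum} deals with the shell and with the radial trial functions. The theorems are proved in Section~\ref{sec:proofs}, and their optimality is discussed in Section~\ref{sec:counter}. Section~\ref{sec:final} collects further remarks, and Appendix~\ref{sec:app} contains the proofs of the one-dimensional statements.

\section{Spectrum of spherical shells}\label{sec:spectrum}

Put $L_l=l(l+N-2)$ and $\Lambda_l=\dim H_l$. We denote by $\tau_{l,1}<\tau_{l,2}<\dots$ the eigenvalues of
\begin{equation}\label{SL}
-(r^{N-1}v')'+L_lr^{N-3}v=\tau r^{N-1}v~\text{ in }(\alpha,\beta),\qquad v'(\alpha)=hv(\alpha),\quad v'(\beta)=0,
\end{equation}
with $v(\alpha)=0$ if $h=+\infty$. They are the minimax values of the quotient
\begin{equation}\label{RQ}
\frac{\int_\alpha^\beta(g'^2+L_lr^{-2}g^2)r^{N-1}dr+h\alpha^{N-1}g(\alpha)^2}{\int_\alpha^\beta g^2r^{N-1}dr}
\end{equation}
and increase strictly with $l$. An eigenfunction $v$ of $\tau_{l,j}$ has exactly $j-1$ zeros in $(\alpha,\beta)$, and we always normalize it by $v(\beta)=1$. The spectrum of $A$ consists of the $\tau_{l,j}$, each repeated $\Lambda_l$ times, with eigenfunctions $v(r)Y(\omega)$, $Y\in H_l$. For all this, see \cite[Section~2]{ABD2}. Since $\Lambda_0+\dots+\Lambda_l=D(N,2l)$, we have
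\begin{equation}\label{position}
\tau_i(A)\le\tau_{l,1}\quad\text{for }i\le D(N,2l).
\end{equation}
By Pascal's rule, for $l\ge1$,
\begin{equation}\label{dl}
d_l:=D(N,2l-1)-D(N,2l-2)=\binom{N+l-3}{N-2}<\Lambda_l .
\end{equation}

The next three statements are proved in Appendix~\ref{sec:app}. The first one is what allows us to use sign-changing modes.

\begin{lemma}\label{lem:inner}
Let $l\ge0$ and $j\ge2$, and suppose that $\lambda=\tau_{l,j}<\kappa_N^2/\beta^2$. Then $j=2$, $\lambda>0$ and $h<0$. Moreover, if $\rho\in(\alpha,\beta)$ is the zero of the eigenfunction $v$, then $v'^2>\lambda v^2$ in $(\alpha,\rho)$.
\end{lemma}

Let $j_{\nu,1}$ be the first positive zero of the Bessel function $J_\nu$, and let $p_{N,l}$ be the first positive zero of $(s^{1-N/2}J_{l+N/2-1}(s))'$.

\begin{lemma}\label{lem:range}
Let $l\ge1$ and $0<\alpha<\beta$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $p_{N,l}<\kappa_N$, then $\tau_{l,1}<\max\{\tau_{0,2},\kappa_N^2/\beta^2\}$ for every $h$. This applies to $l\le\max\{2,N/6\}$ and to $(N,l)=(24,6)$.
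\item If $p_{N,l}<\max\{\kappa_N,j_{N/2,1}\}$, then $\tau_{l,1}<\tau_{0,2}$ for every $h\in[0,+\infty]$. This applies also to $(N,l)=(8,4)$.
\end{enumerate}
\end{lemma}

The following fact answers the question in \cite[Section~5,~(3)]{ABD2}. It also shows that the range of parameters excluded in \cite{ABD2} is nonempty for every $N$.

\begin{proposition}\label{prop:radial}
Let $N\ge2$, $c\in(N-2,N-1)$ and $h=-c/\alpha$. Then $\tau_{0,2}<\tau_{1,1}$ if $\alpha/\beta$ is small enough.
\end{proposition}

We now transplant the radial modes to $\Om$. Let $\theta(r)=\sigma(S_r)$, and let $\chi$ be the indicator function of $(\alpha,\beta)$. Then $0\le\theta\le1$, $\theta=1$ in a right neighborhood of $\alpha$, and
\begin{equation}\label{mass}
\int_\alpha^\infty(\theta-\chi)r^{N-1}dr=0 .
\end{equation}
If $\Om\ne A$, then $\theta<1$ on a subset of $(\alpha,\beta)$ of positive measure. Indeed, otherwise $\Om$ and $A$ would agree up to a null set, and a Lipschitz domain is the interior of its closure. For Lipschitz functions $f,g$ on $[\alpha,\infty)$, vanishing at $\alpha$ if $h=+\infty$, we define $\|g\|_\theta^2=\int_\alpha^\infty g^2\theta r^{N-1}dr$ and
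\[
q_{l,\tau}(f,g)=\int_\alpha^\infty\Big(f'g'+\Big(\frac{L_l}{r^2}-\tau\Big)fg\Big)\theta\,r^{N-1}dr+h\alpha^{N-1}f(\alpha)g(\alpha),\qquad q_{l,\tau}[g]=q_{l,\tau}(g,g).
\]
For $j=1$, assertion (i) below is essentially \cite[Proposition~2.2]{ABD2}. We include a short proof which covers $j=2$ as well.

\begin{proposition}\label{prop:bound}
Let $\Om\neq A$ satisfy \ref{A}. Let $v$ be the eigenfunction of $\lambda=\tau_{l,j}$, $j\in\{1,2\}$. Put $\rho=\alpha$ if $j=1$, and let $\rho\in(\alpha,\beta)$ be the zero of $v$ if $j=2$. Let $\tau\ge\lambda$ and $\tau>\tau_{0,1}$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $G_{l,j}$ be equal to $0$ on $[\alpha,\rho)$, to $v$ on $[\rho,\beta]$, and to $1$ on $(\beta,\infty)$. Then $\|G_{l,j}\|_\theta>0$ and $q_{l,\tau}[G_{l,j}]<0$.
\item Let $j=2$ and $\lambda<\kappa_N^2/\beta^2$, and let $F_l$ be equal to $v$ on $[\alpha,\rho]$ and to $0$ on $(\rho,\infty)$. Then $\|F_l\|_\theta>0$ and $q_{l,\tau}[F_l]\le0$.
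\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $G=G_{l,j}$. Since $G>0$ on $(\rho,\infty)$ and $\rho<\beta$, \eqref{mass} gives $\|G\|_\theta>0$. Put $f(r)=L_lr^{-2}-\lambda$ and $E=G'^2+fG^2$. Multiplying \eqref{SL} by $v$ and integrating over $(\rho,\beta)$, we get $\int_\alpha^\beta Er^{N-1}dr+h\alpha^{N-1}G(\alpha)^2=0$. Hence, by \eqref{mass},
\begin{equation}\label{bathtub}
q_{l,\lambda}[G]=\int_\alpha^\infty\big(E-f(\beta)\big)(\theta-\chi)r^{N-1}dr .
\end{equation}
The function $f$ is nonincreasing, so $E=f\le f(\beta)$ on $(\beta,\infty)$. We claim that $E>f(\beta)$ a.e.\ in $(\alpha,\beta)$ unless $f\equiv0$. Note that $v>0$ on $(\rho,\beta]$ and
\[
r^{N-1}v'(r)=-\int_r^\beta f(s)v(s)s^{N-1}ds .
\]
Suppose that $f(\beta)<0$. If $r<\rho$ or $f(r)\ge0$, then $E(r)\ge0>f(\beta)$. If $r\in(\rho,\beta)$ and $f(r)<0$, then $v'>0$ on $[r,\beta)$, so $0<v(r)<1$ and $E(r)>f(r)\ge f(\beta)$. Suppose next that $f(\beta)\ge0$ and $f\not\equiv0$. Then $f>0$ on $(\alpha,\beta)$, and so $v'<0$ and $v>1$ on $(\rho,\beta)$. This forces $j=1$ and gives $E>f\ge f(\beta)$. The claim follows.

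Thus $q_{l,\tau}[G]\le q_{l,\lambda}[G]<0$ by \eqref{bathtub} if $f\not\equiv0$. If $f\equiv0$, then $l=0$, $G\equiv1$ and $\lambda=\tau_{0,1}<\tau$, so that $q_{l,\tau}[G]<q_{l,\lambda}[G]=0$.

(ii) We have $\|F_l\|_\theta>0$ because $\theta=1$ near $\alpha$. By Lemma~\ref{lem:inner}, $v'^2+fv^2\ge0$ in $(\alpha,\rho)$. Since $\theta\le1$,
\[
q_{l,\tau}[F_l]\le q_{l,\lambda}[F_l]\le\int_\alpha^\rho(v'^2+fv^2)r^{N-1}dr+h\alpha^{N-1}v(\alpha)^2=0,
\]
where the equality comes from \eqref{SL} and $v(\rho)=0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

For a radial profile $g$ as above and $Y\in H_k$, we write $gY$ for the function $r\omega\mapsto g(r)Y(\omega)$, which belongs to $\tilde H^1(\Om)$. Let $\langle Y,Z\rangle=\int_SYZ\,d\sigma$, and let $\nabla_S$ be the gradient on $S$. In polar coordinates,
\begin{align}\label{polar}
\frac{Q_\tau(fY,gZ)}{|S|}={}&\int_\alpha^\infty\!\!\int_{S_r}\Big((f'g'-\tau fg)YZ+\frac{fg}{r^2}\nabla_SY\cdot\nabla_SZ\Big)d\sigma\,r^{N-1}dr\\
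&+h\alpha^{N-1}f(\alpha)g(\alpha)\langle Y,Z\rangle.\notag
\end{align}
Let $\Om$ be balanced of strength $t$. On $S$, a polynomial $p$ of degree at most $t$ is a sum of elements of $H_0,\dots,H_t$. Therefore, for a.e.\ $r$,
\begin{equation}\label{design}
\int_{S_r}p\,d\sigma=\theta(r)\int_Sp\,d\sigma .
\end{equation}
If $Y\in H_k$ and $Z\in H_n$, then $\nabla_SY\cdot\nabla_SZ=\nabla Y\cdot\nabla Z-knYZ$ on $S$, and $\int_S\nabla_SY\cdot\nabla_SZ\,d\sigma=L_k\langle Y,Z\rangle$. Consequently, for $k+n\le t$,
\begin{equation}\label{decouple}
Q_\tau(fY,gZ)=|S|\,q_{k,\tau}(f,g)\langle Y,Z\rangle,\qquad
\int_\Om(fY)(gZ)\,dx=|S|\langle Y,Z\rangle\int_\alpha^\infty fg\,\theta r^{N-1}dr .
\end{equation}

We need two lemmas. The first one replaces \eqref{decouple} when $k=n=l$ and $t=2l-1$.

\begin{lemma}\label{lem:clifford}
Let $l\ge1$, let $\Om$ be balanced of strength $2l-1$, and let $q_{l,\tau}[G]<0$. Then the quadratic form $\mathcal B(Y)=Q_\tau[GY]$ is negative definite on some subspace $W\subset H_l$ of dimension $d_l$.
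\end{lemma}

\begin{proof}
Choose real symmetric $n\times n$ matrices $\gamma_1,\dots,\gamma_N$ with $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}I$. For instance, $\gamma_a$ may be the sum of the exterior and interior multiplications by the $a$-th basis vector in the exterior algebra of $\R^N$. Put $\gamma(x)=\sum_ax_a\gamma_a$ and $\partial=\sum_a\gamma_a\partial_{x_a}$, so that $\gamma(x)^2=|x|^2I$ and $\partial^2=\Delta$.

Let $\mathcal M$ be the space of $\R^n$-valued homogeneous polynomials $M$ of degree $l-1$ with $\partial M=0$. Since $\partial$ lowers the degree by one,
\[
\dim\mathcal M\ge n\binom{N+l-2}{N-1}-n\binom{N+l-3}{N-1}=nd_l .
\]
For $M\in\mathcal M$, put $U(x)=\gamma(x)M(x)$. Then $\Delta U=2\partial M+\gamma(x)\partial^2M=0$, so the components $U_1,\dots,U_n$ belong to $H_l$. Moreover, $|U|^2=|x|^2|M|^2$, and hence the map $M\mapsto U$ is injective. On $S$ we have
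\[
\sum_bU_b^2=|M|^2,\qquad\sum_b|\nabla_SU_b|^2=\sum_b|\nabla U_b|^2-l^2|M|^2 .
\]
The right-hand sides are polynomials of degree $2l-2$, so \eqref{design} applies to them. Summing \eqref{polar} over the components, we obtain
\[
\sum_{b=1}^n\mathcal B(U_b)=|S|\,q_{l,\tau}[G]\int_S|M|^2d\sigma<0\quad\text{for }M\ne0 .
\]
Thus the direct sum of $n$ copies of $\mathcal B$ has negative index at least $nd_l$. This index equals $n$ times the negative index of $\mathcal B$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:minimax}
Let $X\subset\tilde H^1(\Om)$ be a subspace with $\dim X\ge i$ on which $Q_\tau\le0$. Suppose that every $u\in X$ with $Q_\tau[u]=0$ vanishes on a nonempty open subset of $\Om$. Then $\tau_i(\Om)<\tau$.
\end{lemma}

\begin{proof}
Take $u\in X\setminus\{0\}$ orthogonal in $L^2(\Om)$ to the first $i-1$ eigenfunctions. If $\tau_i(\Om)\ge\tau$, then the eigenfunction expansion of $u$ shows that $Q_\tau[u]=0$ and that $u$ is an eigenfunction. But then $u$ is real analytic in the connected set $\Om$ and cannot vanish on an open subset.
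\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The assertion about condition \ref{b} follows from \eqref{position} and Lemma~\ref{lem:range}\,(i). Let $\Om\ne A$, and put $\tau=\tau_i(A)$ and $m=\lfloor t/2\rfloor$. Note that $\tau>\tau_{0,1}$. We have to show that $\tau_i(\Om)<\tau$.

\textbf{Case 1: $\tau<\tau_{m+1,1}$.} Let $n_k$ be the number of indices $j$ with $\tau_{k,j}\le\tau$. Then $n_k=0$ for $k>m$, and therefore
\[
\sum_{k=0}^mn_k\Lambda_k\ge i .
\]
If $n_k\ge2$, then $\tau\ge\tau_{k,2}\ge\tau_{0,2}$. In this case \ref{b} gives $\tau<\kappa_N^2/\beta^2$, and Lemma~\ref{lem:inner} gives $n_k=2$. With the notation of Proposition~\ref{prop:bound}, define
\[
V_k=\{0\}~\text{ if }n_k=0,\qquad V_k=\R G_{k,1}~\text{ if }n_k=1,\qquad V_k=\operatorname{span}\{F_k,G_{k,2}\}~\text{ if }n_k=2 .
\]
The supports of $F_k$ and $G_{k,2}$ have only one common point, and $G_{k,2}(\alpha)=0$. So these two functions are orthogonal both for $q_{k,\tau}$ and for $\|\cdot\|_\theta$. By Proposition~\ref{prop:bound}, $\|\cdot\|_\theta$ is a norm on $V_k$, $\dim V_k=n_k$, and $q_{k,\tau}\le0$ on $V_k$. Moreover, $q_{k,\tau}$ vanishes only at $0$ and, if $n_k=2$, at the multiples of $F_k$.

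Let $\{Y_{k,b}\}_b$ be an orthonormal basis of $H_k$, and let $X$ be the space of all functions
\[
u=\sum_{k=0}^m\sum_{b=1}^{\Lambda_k}g_{k,b}Y_{k,b},\qquad g_{k,b}\in V_k .
\]
Since $2m\le t$, \eqref{decouple} yields
\[
\int_\Om u^2dx=|S|\sum_{k,b}\|g_{k,b}\|_\theta^2,\qquad Q_\tau[u]=|S|\sum_{k,b}q_{k,\tau}[g_{k,b}]\le0 .
\]
The first identity shows that $\dim X=\sum_kn_k\Lambda_k\ge i$. If $Q_\tau[u]=0$, then every nonzero $g_{k,b}$ is a multiple of $F_k$. Hence $u=0$ in $\Om\setminus\overline{B_R}$ for some $R\in(\alpha,\beta)$, and this open set is nonempty because $|\Om|=|A|$. Lemma~\ref{lem:minimax} gives $\tau_i(\Om)<\tau$.

\textbf{Case 2: $\tau\ge\tau_{m+1,1}$.} Now \ref{a} means that $i\le D(N,t)$. If $t$ were even, \eqref{position} would give $\tau\le\tau_{m,1}<\tau_{m+1,1}$. Thus $t=2l-1$ with $l=m+1$. By Proposition~\ref{prop:bound}\,(i), $q_{k,\tau}[G_{k,1}]<0$ for $0\le k\le l$. Take $W$ from Lemma~\ref{lem:clifford} with $G=G_{l,1}$, and put
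\[
X=G_{0,1}H_0+\dots+G_{l-1,1}H_{l-1}+G_{l,1}W .
\]
The degrees of two different summands add up to at most $2l-1$, so the summands are mutually $Q_\tau$-orthogonal by \eqref{decouple}. The form $Q_\tau$ is negative definite on the last summand by the choice of $W$, and on the others by \eqref{decouple}. Hence $Q_\tau$ is negative definite on $X$, and
\[
\dim X=D(N,2l-2)+d_l=D(N,t)\ge i .
\]
Lemma~\ref{lem:minimax} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:plane}}
A nonzero harmonic $\operatorname{Re}(cz^k)$ is invariant under the rotation by $2\pi/q$ only if $q$ divides $k$. So $\Om$ is balanced of strength $q-1$. Since $D(2,q-1)=q$, condition \ref{a} holds for $i\le q$. Condition \ref{b} always holds for $i\le5$. For $i\le q$, \eqref{position} gives $\tau_i(A)\le\tau_{\lfloor q/2\rfloor,1}$, so \ref{b} follows from the additional hypothesis.\qed

\subsection{Proof of Theorem~\ref{thm:space}}
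Under the assumption of (1), the symmetry group fixes no nonzero linear function, so it has strength $1$, and $D(N,1)=2$.

The group generated by the quarter turns has strength $3$ for every $N\ge2$. Indeed, it contains the simultaneous sign change of any two coordinates. Hence, in each monomial of an invariant polynomial, all $N$ exponents have the same parity. In degrees $1,2,3$, this leaves only the monomials $x_a^2$ and, if $N\le3$, the product $x_1\cdots x_N$. The quarter turns permute the former transitively and change the sign of the latter. So the invariant polynomials of these degrees are the multiples of $|x|^2$, which is not harmonic. Since $D(N,3)=2N\le N(N+3)/2$, Theorem~\ref{thm:main} gives both assertions.\qed

\section{Counterexamples}\label{sec:counter}

\subsection{The index $D(N,t)$ cannot be increased}

\begin{proposition}\label{prop:sharp1}
Let $l\ge1$ and $D=D(N,2l-1)$. Let $\Gamma\subset O(N)$ be a group of strength $2l-1$ which leaves invariant a set $\Xi\subset S$ of $D$ points. If $h\in[0,+\infty]$ and $\tau_{l,1}<\tau_{0,2}$, then there is a smooth $\Gamma$-invariant domain $\Om$ satisfying \ref{A}, with $|\Om|=|A|$ and $\tau_{D+1}(\Om)>\tau_{D+1}(A)$.
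\end{proposition}

\begin{proof}
Put $\tau=\tau_{l,1}>0$, with eigenfunction $v$. The eigenspace of $\tau$ in $A$ is $vH_l$, and exactly $D(N,2l-2)$ eigenvalues lie below $\tau$. In particular, $\tau_{D+1}(A)=\tau$ by \eqref{dl}.

By the assumption on $\Gamma$, the average of a polynomial of degree at most $2l-1$ over $\Xi$ equals its average over $S$. Define $P\in H_{2l}$ by $\langle P,Z\rangle=D^{-1}\sum_{\xi\in\Xi}Z(\xi)$ for $Z\in H_{2l}$. Then $P$ is $\Gamma$-invariant, and the expansion of $Y^2$ in harmonics shows that
\begin{equation}\label{PY}
\int_SPY^2d\sigma=\frac1D\sum_{\xi\in\Xi}Y(\xi)^2-\int_SY^2d\sigma,\qquad Y\in H_l .
\end{equation}
The restriction map to $\R^\Xi$ is injective on $H_0\oplus\dots\oplus H_{l-1}$, and the image of this space is orthogonal to the image of $H_l$. Therefore $K=\{Y\in H_l:Y|_\Xi=0\}$ has codimension at most $D-D(N,2l-2)=d_l$ in $H_l$.

The domains $\Om_\varepsilon=\{r\omega:\alpha<r<\beta(1+N\varepsilon P(\omega))^{1/N}\}$ are $\Gamma$-invariant and have measure $|A|$. They are the images of $A$ under diffeomorphisms which depend analytically on $\varepsilon$ and equal the identity near $\partial B_\alpha$. By analytic perturbation theory \cite[Chapter~VII]{Kato}, $\tau$ splits into $\Lambda_l$ analytic branches. Their slopes at $\varepsilon=0$ are the eigenvalues, relative to the $L^2(A)$-norm, of the Hadamard form
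\[
u\mapsto\int_{\partial B_\beta}(|\nabla u|^2-\tau u^2)\,\beta P(x/\beta)\,dS,\qquad u\in vH_l .
\]
For $u=vY$, use $|\nabla_SY|^2=\frac12\Delta_S(Y^2)+L_lY^2$ and $L_l-\frac12L_{2l}=-l^2$. We find that the form equals
\[
-\beta^N|S|\Big(\frac{l^2}{\beta^2}+\tau\Big)\int_SPY^2d\sigma .
\]
By \eqref{PY}, it is positive definite on $K$. So at most $d_l$ branches have nonpositive slope. For small $\varepsilon>0$, the domain $\Om_\varepsilon$ therefore has at most $D(N,2l-2)+d_l=D$ eigenvalues not exceeding $\tau$.
\end{proof}

For symmetry of order $4$, take $l=2$ and let $\Xi$ consist of the $2N$ points $\pm e_a$. By Lemma~\ref{lem:range}\,(ii), inequality \eqref{SW} fails in this class for $i=2N+1$, for all $h\ge0$ and all radii. The proposition applies in the same way to $\{\pm e_1\}$, to the $240$ roots of $E_8$, and to the $196560$ minimal vectors of the Leech lattice. When $\tau_{l,1}<\tau_{0,2}$, it also applies to the regular $2l$-gon and, with $l=3$, to the icosahedron.

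\subsection{Condition \ref{b} cannot be dropped}

\begin{proposition}\label{prop:sharp2}
Let $h\in(0,+\infty]$, and suppose that $\tau_{0,2}=\tau_m(A)$ is a simple eigenvalue of $A$. Then for every finite group $\Gamma\subset O(N)$ there is a smooth $\Gamma$-invariant domain $\Om$ satisfying \ref{A}, with $|\Om|=|A|$ and $\tau_m(\Om)>\tau_m(A)$.
\end{proposition}

\begin{proof}
Let $\tau=\tau_{0,2}>0$, with eigenfunction $v$. Since $h>0$, the function $|v|$ increases near $\alpha$. As $v$ has an interior zero, $v'(r_0)=0$ for some $r_0\in(\alpha,\beta)$. From $(v'^2+\tau v^2)'=-2(N-1)v'^2/r$ we get $v(r_0)^2>v(\beta)^2=1$.

Let $E$ be the union of the closed balls of radius $\varepsilon$ centered at the points of a $\Gamma$-orbit on $\partial B_{r_0}$, and put $\delta=|E|$. Choose $T=B_{\beta'}\setminus B_\beta$ with $|T|=\delta$, and let $\Om_\varepsilon=(A\cup T)\setminus E$. These domains have uniformly bounded extension operators $H^1(\Om_\varepsilon)\to H^1(\R^N)$, and their eigenvalues $\lambda_k=\tau_k(\Om_\varepsilon)$ converge to $\tau_k(A)$ as $\varepsilon\to0$, see \cite{RT}.

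Put $u(x)=v(\min\{|x|,\beta\})$, and let $Q_\tau$ be the form of $\Om_\varepsilon$. For an extended function $\phi\in\tilde H^1(\Om_\varepsilon)$, the equation for $u$ in $A$ gives
\[
Q_\tau(u,\phi)=-\int_E(\nabla u\cdot\nabla\phi-\tau u\phi)\,dx-\tau\int_Tu\phi\,dx .
\]
We have $|\nabla u|=O(\varepsilon)$ on $E$, and $H^1(\R^N)\subset L^p(\R^N)$ for some $p>2$. Hence
\begin{equation}\label{quasi}
|Q_\tau(u,\phi)|\le o(\delta^{1/2})\|\phi\|_{H^1(\Om_\varepsilon)},\qquad Q_\tau[u]=\tau\big(v(r_0)^2-1\big)\delta+o(\delta).
\end{equation}
Expand $u=\sum_kc_k\phi_k$ in orthonormal eigenfunctions of $\Om_\varepsilon$, and put $\Sigma=\sum_{k\ne m}|\lambda_k-\tau|c_k^2$. Since $\tau$ is simple, $1+\lambda_k\le C|\lambda_k-\tau|$ for all $k\ne m$ and all small $\varepsilon$. Thus the function $\phi=\sum_{k\ne m}\operatorname{sgn}(\lambda_k-\tau)c_k\phi_k$ satisfies $\|\phi\|_{H^1}^2\le C\Sigma$ and $Q_\tau(u,\phi)=\Sigma$. The first relation in \eqref{quasi} gives $\Sigma=o(\delta)$. The second one then gives $(\lambda_m-\tau)c_m^2\ge Q_\tau[u]-\Sigma>0$ for small $\varepsilon$.
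\end{proof}

As $\alpha\to0$, the eigenvalues of $A$ converge to the Neumann eigenvalues of $B_\beta$. This is well known for $h=0$ and $h=+\infty$, cf.\ \cite{RT}, and follows for $h>0$ by monotonicity in $h$. We have
\[
j_{1,1}\approx3.832<p_{2,3}\approx4.201,\qquad j_{3/2,1}\approx4.493<p_{3,3}\approx4.514,
\]
see \cite{AS}. So for $N=2,3$, $h>0$ and small $\alpha$, we get $\tau_{2,1}<\tau_{0,2}<\tau_{3,1}$. Then $\tau_{0,2}$ is simple and has index $m=N(N+3)/2+1$. Consequently, no finite symmetry group guarantees \eqref{SW} for all parameters when $(N,i)=(2,6)$ or $(N,i)=(3,10)$.

\section{Final comments and remarks}\label{sec:final}

\begin{enumerate}[label={\rm(\arabic*)},wide=12pt,itemsep=4pt]
\item Condition \ref{b} serves only to identify the position of the eigenvalue in the spectrum of $A$. If we use only the profiles $G_{k,1}$, as in Case~2, we get $\tau_{D(N,t)}(\Om)\le\tau_{\lceil t/2\rceil,1}$ for all $t\ge1$ and all parameters.

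\item Let $h=0$. By Lemma~\ref{lem:inner}, condition \ref{b} then reads $\tau_i(A)<\tau_{0,2}$, and the functions $F_k$ are never used. The rest of the proof uses only that $\Om\cap B_\alpha=\emptyset$, and it works equally for $\alpha=0$ with the regular solutions of \eqref{SL}. Hence Theorem~\ref{thm:main} holds for the Neumann eigenvalues of balanced Lipschitz domains with a hole of any shape containing $B_\alpha$, or with no hole. Compared with \cite{ABD1}, this replaces $N+2$ by $2N$. In the plane, it replaces the orders $4$ and $8$, required there for the third and fifth eigenvalues, by any $q\ge3$ and any $q\ge5$, respectively.

\item Some questions remain open. The constant $\kappa_N$ is not optimal, and for $N\ge4$ we have not determined the largest index up to which sufficient symmetry gives \eqref{SW} for all parameters. Also, Proposition~\ref{prop:sharp1} says nothing about even $t$, or about pairs $(N,t)$ for which no design with $D(N,t)$ points exists.
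\end{enumerate}

\appendix
\section{}\label{sec:app}

We start with the estimate from which the constant $\kappa_N$ arises.

\begin{lemma}\label{lem:ode}
Let $0<k<\kappa_N$, and let $u$ solve $u''+\frac{N-1}su'+u=0$ with $u(k)=1$, $u'(k)=0$. Then $u'>0$ and $u+u'>0$ in $(0,k)$.
\end{lemma}

\begin{proof}
Put $a=(N-1)/2$, so that $\kappa_N=a+2.6$, and let $V(s)=a(a+1)/s^2$. The function $z=s^au'$ satisfies
\begin{equation}\label{z}
z''=(V-1)z,\qquad z'=-s^a\Big(u+\frac asu'\Big),\qquad z(k)=0,\quad z'(k)<0 .
\end{equation}

\textbf{Step 1.} \emph{There is a positive, piecewise $C^2$ function $\psi\in C^1[a,\kappa_N)$ with $\psi''\le(V-1)\psi$ and $\psi'(a)\le0$.}

For $N=2$, take $\psi(s)=\sqrt s\,\big(Y_1(3.1)J_1(s)-J_1(3.1)Y_1(s)\big)$, where $Y_\nu$ is now the Bessel function of the second kind. Then $\psi''=(V-1)\psi$, $\psi(3.1)=0$ and $\psi'(3.1)<0$. By Sturm's comparison theorem, the zeros of $\psi$ are more than $\pi$ apart, so $\psi>0$ in $(0,3.1)$. From \cite[Table~9.1]{AS},
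\begin{gather*}
J_0(\tfrac12)=0.9384\ldots,\quad J_1(\tfrac12)=0.2422\ldots,\quad Y_0(\tfrac12)=-0.4445\ldots,\quad Y_1(\tfrac12)=-1.4714\ldots,\\
J_1(3.1)=0.3009\ldots,\quad Y_1(3.1)=0.3496\ldots
\end{gather*}
Using $J_1'=J_0-J_1/s$ and $Y_1'=Y_0-Y_1/s$, we get
\[
\sqrt2\,\psi'(\tfrac12)=Y_1(3.1)(J_0-J_1)(\tfrac12)-J_1(3.1)(Y_0-Y_1)(\tfrac12)<0.35\cdot0.70-0.30\cdot1.02<0 .
\]

For $N\ge3$, put $y=s-a+1\in[1,3.6)$ and $b=1/a\in(0,1]$. The expression $1/V=(1+b(y-1))^2/(1+b)$ is convex in $b\in[0,1]$, so it does not exceed the larger of its values at $b=0$ and $b=1$. That is, $V\ge\min\{1,2/y^2\}$. With $c=\sqrt2-\arctan(1/\sqrt2)$, set
\[
\psi=\sin(y-c)+\frac{\cos(y-c)}y=\sqrt{1+y^{-2}}\,\sin\Big(y-c+\arctan\frac1y\Big)\quad\text{for }y\ge\sqrt2 .
\]
Then $\psi''=(2/y^2-1)\psi$, and $\psi'=0$ at $y=\sqrt2$. We continue $\psi$ by a constant to $1\le y\le\sqrt2$, where $V\ge1$. The argument of the last sine is positive and increasing, and at $y=3.6$ it is less than $3.6-1.41+0.62+0.28<\pi$. So $\psi>0$, as required.

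\textbf{Step 2.} Suppose that $k>a$, and consider $\mathcal W=z'\psi-z\psi'$ on $[a,k]$. We have $\mathcal W(k)<0$, and $\mathcal W'\ge0$ wherever $z\ge0$. At the largest zero of $z$ in $[a,k)$, if there were one, we would get both $\mathcal W<0$ and $\mathcal W=z'\psi\ge0$. Hence $z>0$ on $[a,k)$ and $\mathcal W(a)<0$, which implies $z'(a)<0$.

Thus, whether or not $k>a$, the point $s_0=\min\{a,k\}$ satisfies $z(s_0)\ge0$ and $z'(s_0)<0$. On $(0,s_0)$ we have $V>1$, so $z$ is convex as long as it is positive, and therefore stays positive. This proves that $u'>0$ in $(0,k)$. Furthermore, $(u+u')(s_0)>0$ by \eqref{z}. Finally,
\[
\big(e^s(u+u')\big)'=2e^s\Big(1-\frac as\Big)u',
\]
so the minimum of $e^s(u+u')$ over $(0,k]$ is attained at $s_0$ and is positive.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
Let $\rho$ be the largest zero of $v$ in $(\alpha,\beta)$. Then $v>0$ on $(\rho,\beta]$ and $v'(\rho)>0$. Multiplying \eqref{SL} by $v$ and integrating over $(\rho,\beta)$, we see that $\lambda>0$. Let $w(r)=u(\sqrt\lambda r)$, where $u$ is given by Lemma~\ref{lem:ode} with $k=\sqrt\lambda\beta$. Then $w$ solves the equation in \eqref{SL} with $l=0$ and $\tau=\lambda$, and
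\begin{equation}\label{w}
w'>0,\qquad w'+\sqrt\lambda\,w>0\qquad\text{in }(0,\beta).
\end{equation}
The Wronskian $\mathcal W=r^{N-1}(v'w-vw')$ satisfies $\mathcal W(\beta)=0$ and $\mathcal W'=L_lr^{N-3}vw$. If $w(\rho)>0$, then $w>0$ on $[\rho,\beta]$, and so $\mathcal W(\rho)\le0$. This contradicts $\mathcal W(\rho)=\rho^{N-1}v'(\rho)w(\rho)$. Hence $w(\rho)\le0$, $\mathcal W(\rho)\le0$, and $w<0$ in $(0,\rho)$.

Let $(\rho_0,\rho)\subset(\alpha,\rho)$ be the maximal interval on which $v<0$. There $\mathcal W'\ge0$, and thus $\mathcal W\le0$. Dividing by $r^{N-1}vw>0$ and using \eqref{w}, we obtain
\[
\frac{v'}v\le\frac{w'}w<-\sqrt\lambda\qquad\text{in }(\rho_0,\rho).
\]
In particular, $|v|$ decreases on this interval, so $v(\rho_0)\ne0$ and $\rho_0=\alpha$. Therefore $j=2$, $h$ is finite, $h=v'(\alpha)/v(\alpha)<0$, and $v'^2>\lambda v^2$ in $(\alpha,\rho)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:range}]
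Write $p=p_{N,l}$ and $\nu=l+N/2-1$, and note that $p<j_{\nu,1}$. The function $g(r)=r^{1-N/2}J_\nu(pr/\beta)$ solves the equation in \eqref{SL} with $\tau=p^2/\beta^2$, and $g'(\beta)=0$, $g(\alpha)g'(\alpha)>0$. Inserting it in \eqref{RQ} and integrating by parts, we get
\begin{equation}\label{hneg}
\tau_{l,1}\le p^2/\beta^2\qquad\text{for }h\le0 .
\end{equation}
For $h=0$, Lemma~\ref{lem:inner} gives $\tau_{0,2}\ge\kappa_N^2/\beta^2$. Also, for $h=0$ the derivative of the eigenfunction of $\tau_{0,2}$ solves the equation with $l=1$ and vanishes at $\alpha$ and $\beta$. Domain monotonicity of Dirichlet eigenvalues then gives $\tau_{0,2}\ge j_{N/2,1}^2/\beta^2$. So under the hypothesis of (ii) we have $\tau_{l,1}<\tau_{0,2}$ at $h=0$.

By \cite[Lemma~A.5]{ABD2}, if $l\ge1$ and $\tau_{l,1}\le\tau_{0,2}$ for some $h=\hat h\in[0,+\infty)$, then $\tau_{l,1}<\tau_{0,2}$ for all $h\in(\hat h,+\infty]$. This proves the inequality in (ii). Together with \eqref{hneg}, it also proves the inequality in (i).

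It remains to check the listed pairs $(N,l)$. We use a standard bound for $p$, cf.\ \cite{LoS}. The functions $R_\mu=sJ_{\mu+1}/J_\mu$ with $\mu\ge\nu$ are positive on $(0,j_{\nu,1})$ and satisfy $R_\mu=s^2/(2\mu+2-R_{\mu+1})$. Since $R_\nu(p)=l$, we have
\[
p^2=l\big(2\nu+2-R_{\nu+1}(p)\big)<l\Big(2\nu+2-\frac{p^2}{2\nu+4}\Big),
\quad\text{i.e.,}\quad
p^2<\frac{l(2l+N)(2l+N+2)}{3l+N+2}.
\]
For $l\le2$, this bound is at most $2(N+2)+16/(N+8)\le2(N+2)+1.6$, whereas
\[
\kappa_N^2=2(N+2)+\tfrac14N^2+0.1N+0.41\ge2(N+2)+1.61 .
\]
For $l\le N/6$, the bound is less than $l(2l+N)\le2N^2/9<\kappa_N^2$. For $(N,l)=(24,6)$ it is less than $187<14.1^2$. For $(N,l)=(8,4)$ it is less than $53<7.5^2$, and $j_{4,1}=7.588\ldots$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:radial}]
By scaling, we may assume that $\beta=1$. Since $c>N-2$, we can fix $K>1$ with $c\int_1^Ks^{1-N}ds>1$. Let $\Phi(r)=\int_{K\alpha}^rs^{1-N}ds$, and let $\Phi^\pm$ be its positive and negative parts. For $l=0$ and $g=\Phi^-$, the numerator of \eqref{RQ} equals
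\[
\Phi^-(\alpha)\Big(1-c\int_1^Ks^{1-N}ds\Big)<0 .
\]
For $g=\Phi^+$, the numerator equals $\Phi(1)$, and the denominator is at least $\Phi(1/2)^2\int_{1/2}^1r^{N-1}dr$. As $\alpha\to0$, we have $\Phi(1/2)\to\infty$, while $\Phi(1)-\Phi(1/2)$ is constant, so the quotient tends to $0$. The supports of $\Phi^+$ and $\Phi^-$ have only one common point, and the minimax principle gives $\limsup_{\alpha\to0}\tau_{0,2}\le0$.

On the other hand, the positive function $r^{1-N}+(N-1)r$ solves \eqref{SL} with $l=1$, $\tau=0$ and Robin parameter $-c_\alpha/\alpha$, where
\[
c_\alpha=\frac{(N-1)(1-\alpha^N)}{1+(N-1)\alpha^N}\to N-1\quad\text{as }\alpha\to0 .
\]
It is therefore a first eigenfunction, which means that
\[
c_\alpha\alpha^{N-2}g(\alpha)^2\le\int_\alpha^1\Big(g'^2+\frac{N-1}{r^2}g^2\Big)r^{N-1}dr\qquad\text{for all }g\in H^1(\alpha,1).
\]
For $h=-c/\alpha$ and small $\alpha$, we conclude that $\tau_{1,1}\ge(1-c/c_\alpha)(N-1)$. The right-hand side tends to $N-1-c>0$.
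\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M.~Abramowitz, I.~A.~Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{ABD1} T.~V.~Anoop, V.~Bobkov, P.~Dr\'abek, Szeg\H{o}-Weinberger type inequalities for symmetric domains with holes, \emph{SIAM J. Math. Anal.} 54 (2022), 389--422.

\bibitem{ABD2} T.~V.~Anoop, V.~Bobkov, P.~Dr\'abek, Reverse Faber-Krahn and Szeg\H{o}-Weinberger type inequalities for annular domains under Robin-Neumann boundary conditions, arXiv:2309.15558.

\bibitem{ABG} T.~V.~Anoop, V.~Bobkov, M.~Ghosh, Reverse Faber-Krahn inequality for planar doubly connected domains, arXiv:2509.17480.

\bibitem{ABGP} T.~V.~Anoop, V.~Bobkov, M.~Ghosh, O.~Pochinka, On the Hersch-Weinberger inequality in higher dimensions, arXiv:2605.25182.

\bibitem{AV} T.~V.~Anoop, S.~Verma, Szeg\"o-Weinberger type inequalities for symmetric domains in simply connected space forms, arXiv:2202.11047.

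\bibitem{AB} M.~S.~Ashbaugh, R.~D.~Benguria, Universal bounds for the low eigenvalues of Neumann Laplacians in $n$ dimensions, \emph{SIAM J. Math. Anal.} 24 (1993), 557--570.

\bibitem{BB} Ei.~Bannai, Et.~Bannai, A survey on spherical designs and algebraic combinatorics on spheres, \emph{European J. Combin.} 30 (2009), 1392--1425.

\bibitem{Bas} S.~Basak, Sharp bounds for higher mixed Steklov-Robin eigenvalues on domains with holes, arXiv:2609.21326.

\bibitem{DSS} R.~Delanghe, F.~Sommen, V.~Sou\v{c}ek, \emph{Clifford Algebra and Spinor-Valued Functions}, Kluwer, 1992.

\bibitem{DGS} P.~Delsarte, J.~M.~Goethals, J.~J.~Seidel, Spherical codes and designs, \emph{Geom. Dedicata} 6 (1977), 363--388.

\bibitem{GS} J.~M.~Goethals, J.~J.~Seidel, Cubature formulae, polytopes, and spherical designs, in: \emph{The Geometric Vein}, Springer, 1981, 203--218.

\bibitem{Her} J.~Hersch, On symmetric membranes and conformal radius: some complements to P\'olya's and Szeg\H{o}'s inequalities, \emph{Arch. Rational Mech. Anal.} 20 (1965), 378--390.

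\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{LS} R.~S.~Laugesen, B.~A.~Siudeja, Sums of Laplace eigenvalues -- rotationally symmetric maximizers in the plane, \emph{J. Funct. Anal.} 260 (2011), 1795--1823.

\bibitem{LoS} L.~Lorch, P.~Szego, Bounds and monotonicities for the zeros of derivatives of ultraspherical Bessel functions, \emph{SIAM J. Math. Anal.} 25 (1994), 549--554.

\bibitem{Mol} H.~M.~M\"oller, Lower bounds for the number of nodes in cubature formulae, in: \emph{Numerische Integration}, Internat. Ser. Numer. Math. 45, Birkh\"auser, 1979, 221--230.

\bibitem{RT} J.~Rauch, M.~Taylor, Potential and scattering theory on wildly perturbed domains, \emph{J. Funct. Anal.} 18 (1975), 27--59.

\bibitem{Sz} G.~Szeg\H{o}, Inequalities for certain eigenvalues of a membrane of given area, \emph{J. Rational Mech. Anal.} 3 (1954), 343--356.

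\bibitem{W} H.~F.~Weinberger, An isoperimetric inequality for the $N$-dimensional free membrane problem, \emph{J. Rational Mech. Anal.} 5 (1956), 633--636.

\end{thebibliography}

\end{document}
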